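\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dx}[1]{\mathsf{d}(#1)}
\newcommand{\gs}{\mathcal{X}}
\newcommand{\cop}{f^\star}
\newcommand{\op}{\mathbf}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\vs}{\vartriangleright}
\newcommand{\header}[1]{\begin{center}\textit{#1}\end{center}}
\newcommand{\whiteqed}{\hfill$\square$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Strong Observable Substitutability and Monotonicity:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{HK26} show that the cumulative offer mechanism is IR monotonic, weakly Maskin monotonic, or dropping monotonic exactly when institutions' choice functions are \emph{strongly observably substitutable} (strongly OS).
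We give a short, self-contained proof under the same assumptions.
First, we derive strong OS from dropping monotonicity by deleting contracts twice, once from the bottom of a preference list and once from the tops of several lists.
Second, we derive IR monotonicity from strong OS by a single induction on offers.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In matching with contracts \citep{HM05}, an agent and an institution can be matched on various terms, and each institution selects contracts through a choice function.
The standard mechanism for such markets is the \emph{cumulative offer mechanism} (henceforth, COM): unmatched agents go down their preference lists, and institutions choose from all the offers received so far.
Its behavior depends on whether a rejected contract can become attractive again as offers accumulate.
\emph{Strong observable substitutability} (henceforth, strong OS; \citealp{HKO23}) rules this out for any two nested menus that the algorithm can generate, possibly at different preference profiles.

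The main theorem of \citet[Theorem 1]{HK26} says that strong OS is equivalent to each of three monotonicity properties of the COM.
This paper gives a simpler proof of that result, restated below as Theorem~\ref{thm:mon}.
Two implications carry its content.

The first is from dropping monotonicity to strong OS.
The original proof takes a shortest counterexample, splits on whether a certain offer process exists, and treats the second case in two rounds.
The obstacle is that an agent might end up with an early offer of hers that was rejected and later taken back.
We remove this obstacle at the outset: such an agent would lose her match by deleting her later offers.
Hence every chosen contract is its agent's last offer.
Given this fact, one more deletion refutes an arbitrary violation of strong OS, and no minimal counterexample is needed.

The second is from strong OS to IR monotonicity.
The original proof obtains weak Maskin monotonicity from a lemma comparing two processes, first for nested acceptable sets and then in general.
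It then reaches IR monotonicity through a chain of intermediate profiles and a three-part comparative statics lemma.
We replace all of this with one induction, which shows that every offer made at the new profile was also made at the old one.

Section~\ref{subsec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model.
Section~\ref{sec:char} states the theorem, and Section~\ref{sec:GSP} records a consequence for group incentives.
Section~\ref{sec:proofs} contains the proofs.
Appendix~\ref{sec:omitted} reproves the known fact that the COM is well defined, so that no outside result is needed.

\subsection{Related Arguments in the Literature} \label{subsec:lit}

IR monotonicity and weak Maskin monotonicity originate in the axiomatization of deferred acceptance by \citet{KM10}.
\citet{A16} carries the latter over to the COM under unilateral substitutability.
Observable offer processes are due to \citet{HKW21}, and dropping monotonicity to \citet{HK26}, whose proof of Theorem~\ref{thm:mon} is the only earlier one we know.

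Two ingredients of our proof are borrowed.
One is the device in our Step 2: shrink a menu to its chosen contracts plus one rejected contract, and let these be the opening offers after a deletion.
It comes from Case 1 of Hirata and Kasuya's proof.
The other is the induction on offers, which descends from the optimality argument of \citet{GS62}.
Lemma 1 of \citet{HK26}, taken from \citet{HKO23}, applies strong OS in a related first-rejection argument.
What we add is the deletion in Step 1, which makes the device apply to every violation, and an induction that covers IR monotonic transformations directly.

\section{Preliminaries} \label{sec:model}

The model is that of \citet{HK26}.
There are finite sets $D$ of \emph{agents}, $H$ of \emph{institutions}, and $\gs$ of \emph{contracts}.
Each contract $x$ involves one agent, $\dx{x}$, and one institution.
An \emph{allocation} is a set $A\subseteq\gs$ with at most one contract per agent.
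We write $A_d$ for the contract of $d$ in $A$, and set $A_d=\varnothing$, the \emph{null contract}, if she has none.

A \emph{preference} $\succ_d$ is a strict linear order on the contracts of $d$ and $\varnothing$, with weak version $\succeq_d$.
The set of \emph{acceptable} contracts, those above $\varnothing$, is $\Ac(\succ_d)$.
For $Z\subseteq\gs$, the \emph{dropping} $\succ_d^{-Z}$ has acceptable set $\Ac(\succ_d)-Z$, ordered as under $\succ_d$; the order of unacceptable contracts will not matter.
Profiles are written $\succ_D$ and $\succ_D^{-Z}$.
A \emph{mechanism} assigns an allocation to every profile.

\subsection{Choice Functions and the Cumulative Offer Mechanism}

From each menu $M\subseteq\gs$, institution $h$ chooses an allocation $C_h(M)\subseteq M$ made up of its own contracts.
Choice functions satisfy the \emph{irrelevance of rejected contracts} (for short, IRC; \citealp{AS13}): removing an unchosen contract from a menu does not change the choice.
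Put $C_H(M):=\bigcup_h C_h(M)$ and $R_H(M):=M-C_H(M)$.
Repeated use of the IRC gives
\begin{equation} \label{eq:IRC}
	C_H(M)\subseteq M'\subseteq M \quad\Longrightarrow\quad C_H(M')=C_H(M).
\end{equation}
An agent is \emph{unmatched at $M$} if she has no contract in $C_H(M)$.

An \emph{offer process} is a sequence $\op{x}=(x_1,\dots,x_m)$ of distinct contracts.
Its \emph{pools} are denoted by the matching capital letter: $X_t:=\{x_1,\dots,x_t\}$, with $X_0=\emptyset$ and final pool $X:=X_m$.
It is \emph{observable} if $\dx{x_t}$ is unmatched at $X_{t-1}$ for every $t$.

\begin{definition}
A \emph{run} at $\succ_D$ is an observable offer process $\op{x}$ in which each $x_t$ is the best acceptable contract of $\dx{x_t}$ outside $X_{t-1}$.
It is \emph{complete} if it cannot be extended, i.e., if every agent unmatched at $X$ has offered all her acceptable contracts.
The \emph{COM} is given by $\cop(\succ_D):=C_H(X)$, where $\op{x}$ is any complete run at $\succ_D$.
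\whiteqed
\end{definition}

\subsection{Substitutability Conditions}

\begin{definition}
The profile $C_H$ is \emph{strongly OS} if $R_H(X)\subseteq R_H(Y)$ for all observable $\op{x}$ and $\op{y}$ with $X\subseteq Y$.
It is \emph{observably substitutable across agents} (for short, \emph{OSaA}) if, along every observable $\op{x}$, a contract $z$ can lie in $R_H(X_{t-1})-R_H(X_t)$ only when $\dx{z}$ is matched at $X_{t-1}$.
\whiteqed
\end{definition}

Strong OS implies OSaA, since it makes that set difference empty.
OSaA is the standing assumption, and it makes the COM a well-defined mechanism (Lemma~\ref{lem:basic} below).

\section{Characterizations of Strong OS} \label{sec:char}

Each of the three properties says that certain changes of preferences hurt nobody.

\begin{definition}
Let $\succ_d$ and $\vs_d$ be preferences of $d$, and let $a$ be one of her contracts or $\varnothing$.
Then $\succ_d$ is
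\begin{itemize}
\item an \emph{IR monotonic transformation} of $\vs_d$ at $a$ if $w\succ_d a$ implies $w\vs_d a$ for every $w\in\Ac(\succ_d)$;
\item a \emph{monotonic transformation} of $\vs_d$ at $a$ if $w\succ_d a$ implies $w\vs_d a$ for every $w$, including $\varnothing$;
\item a \emph{dropping transformation} of $\vs_d$ at $a$ if it equals $\vs_d^{-Z}$ for some $Z\subseteq\gs$ with $a\notin Z$.
\end{itemize}
A mechanism $f$ is \emph{IR monotonic}, \emph{weakly Maskin monotonic}, or \emph{dropping monotonic}, respectively, if the following holds:
whenever every $\succ_d$ is a transformation of the corresponding kind of $\vs_d$ at $f(\vs_D)_d$, we have $f(\succ_D)_d\succeq_d f(\vs_D)_d$ for all $d$.
\whiteqed
\end{definition}

\begin{thm}[{\citealp[Theorem 1]{HK26}}] \label{thm:mon}
If $C_H$ is OSaA, these four statements are equivalent:
(i) the COM is IR monotonic;
(ii) the COM is weakly Maskin monotonic;
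(iii) the COM is dropping monotonic;
(iv) $C_H$ is strongly OS.
\end{thm}
\begin{proof} See Section~\ref{subsec:proof:mon}. \end{proof}

Our proof of (iv) uses only one consequence of (iii): dropping unassigned contracts never leaves a matched agent unmatched.
This property of the COM is therefore equivalent to the other four.

\section{Strong OS and Weak Group Strategy-Proofness} \label{sec:GSP}

A mechanism is \emph{weakly group strategy-proof} if no non-empty coalition can make all its members strictly better off by changing their reports.
It is \emph{strategy-proof} if no single agent can do so.
The other headline result of Hirata and Kasuya can be deduced from Theorem~\ref{thm:mon} without their auxiliary lemmas.
We claim no novelty for the deduction, which follows the pattern of \citet{BBM16}; see also \citet{HK09} and \citet{BI16}.

\begin{thm}[{\citealp[Theorem 3]{HK26}}] \label{thm:GSP}
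If $C_H$ is strongly OS, then strategy-proofness and weak group strategy-proofness are equivalent for the COM.
\end{thm}
\begin{proof} See Section~\ref{subsec:proof:GSP}. \end{proof}

\section{Proofs} \label{sec:proofs}

We first record what OSaA provides.
Part (a) below rephrases its definition.
Parts (b) and (c) are known from \citet{HKW21} and are presupposed by the statement of Theorem~\ref{thm:mon}.
Proofs are in Appendix~\ref{sec:omitted}.

\begin{lem} \label{lem:basic}
Let $C_H$ be OSaA.
(a) Along an observable process, an unmatched agent stays unmatched until she makes an offer.
(b) If $\op{x}$ is observable, $C_H(X)$ is an allocation.
(c) All complete runs at a given profile have the same final pool.
\end{lem}

\subsection{Proof of Theorem \ref{thm:mon}} \label{subsec:proof:mon}

\subsubsection{Proof of (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii)}

Monotonic transformations are IR monotonic, so (i) implies (ii).
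An assignment of the COM is acceptable or null, so dropping other contracts puts nothing new above it.
A dropping transformation at that assignment is thus monotonic, and (ii) implies (iii).
\qed

\subsubsection{Proof of (iii) $\Rightarrow$ (iv)}

Say that a run, complete or not, \emph{strands} an agent if at its end she is unmatched and has offered all her acceptable contracts.
By Lemma~\ref{lem:basic}(a), she is still unmatched when the run is completed.
Dropping monotonicity therefore implies:
\begin{equation} \label{eq:strand}
	\text{if $z\in\cop(\succ_D)$ and $Z\cap\cop(\succ_D)=\emptyset$, then no run at $\succ_D^{-Z}$ strands $\dx{z}$.}
\end{equation}
Given an observable $\op{y}$, let $\succ_D$ be a profile at which each agent accepts exactly her offers in $\op{y}$, ranked in the order she makes them.
Then $\op{y}$ is a complete run at $\succ_D$, so $\cop(\succ_D)=C_H(Y)$.

\header{Step 1: For every observable $\op{y}$, each $z\in C_H(Y)$ is the last offer of $\dx{z}$ in $\op{y}$.}

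Otherwise, let $Z$ be the set of her offers after $z$.
It is disjoint from the allocation $C_H(Y)$.
Stop $\op{y}$ just before the first offer in $Z$, when she is unmatched by observability.
This is a run at $\succ_D^{-Z}$ that strands her, contrary to \eqref{eq:strand}.

\header{Step 2: $C_H$ is strongly OS.}

Otherwise, there are observable $\op{x}$ and $\op{y}$ with $X\subseteq Y$ and a contract $z\in R_H(X)\cap C_H(Y)$.
We may assume that $\dx{z}$ is unmatched at $X$.
Indeed, if $z$ is her last offer in $\op{x}$, this follows from Step 1 applied to $\op{x}$; if not, stop $\op{x}$ just before her next offer.
Then $B:=C_H(X)\cup\{z\}\subseteq X$ is an allocation, and by \eqref{eq:IRC} she is unmatched at $B$.

Take the profile $\succ_D$ built from $\op{y}$, at which all of $B$ is acceptable.
Let $Z$ consist of the contracts that agents with a contract in $B$ rank strictly above that contract.
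By Step 1, each member of $C_H(Y)$ is its agent's worst acceptable contract, so $Z\cap C_H(Y)=\emptyset$.
At $\succ_D^{-Z}$, the members of $B$ are first choices of distinct agents, so listing them in any order gives a run.
Moreover, $z$ is now both the best and the worst acceptable contract of $\dx{z}$.
This run thus strands her, contrary to \eqref{eq:strand}.
\qed

\subsubsection{Proof of (iv) $\Rightarrow$ (i)}

At any stage of a run, let $w$ be the next offer, made by $d$; or, at the end of a complete run, let $w$ be the possibly null assignment of any agent $d$.
In both situations $w$ is acceptable or null, and
\begin{equation} \label{eq:above}
	\text{every contract that $d$ prefers to $w$ has been offered and is currently rejected.}
\end{equation}

Let $\op{y}$ be a complete run at $\vs_D$, with outcome $A:=C_H(Y)$.
Let each $\succ_d$ be an IR monotonic transformation of $\vs_d$ at $A_d$.
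By \eqref{eq:above}, $Y$ contains every contract $w\vs_d A_d$, and it also contains $A$.
Hence
\begin{equation} \label{eq:inY}
	w\in\Ac(\succ_d)\ \text{ and }\ w\succeq_d A_d \quad\Longrightarrow\quad w\in Y.
\end{equation}

Let $\op{x}=(x_1,\dots,x_m)$ be a complete run at $\succ_D$.
We show by induction that $X_t\subseteq Y$, starting from $X_0=\emptyset$.
If $X_t\subseteq Y$, strong OS gives $R_H(X_t)\subseteq R_H(Y)$, so no contract of $A$ lies in $R_H(X_t)$.
Take $d$ and $w$ as in \eqref{eq:above} at the pool $X_t$.
Then
\[
	w\succeq_d A_d,
\]
because otherwise $A_d\succ_d w\succeq_d\varnothing$, and \eqref{eq:above} puts $A_d$ in $R_H(X_t)$.
For $t<m$, we have $w=x_{t+1}$, so \eqref{eq:inY} gives $X_{t+1}\subseteq Y$.
For $t=m$, the display reads $\cop(\succ_D)_d\succeq_d A_d$ for every $d$, which is IR monotonicity.
\qed

\subsection{Proof of Theorem \ref{thm:GSP}} \label{subsec:proof:GSP}

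One direction is trivial.
For the other, let $\cop$ be strategy-proof; it is weakly Maskin monotonic by Theorem~\ref{thm:mon}.
Suppose that a coalition $E\neq\emptyset$ changes the profile from $\succ_D$ to $\vs_D$ and the outcome from $B$ to $A$, with $A_d\succ_d B_d$ for all $d\in E$.
Obtain $\succ'_D$ from $\succ_D$ by moving $A_d$ to the top for each $d\in E$.
Every $\succ'_d$ is a monotonic transformation of $\vs_d$ at $A_d$, so $\cop(\succ'_D)_d=A_d$ for $d\in E$.

Now pass from $\succ_D$ to $\succ'_D$ one member of $E$ at a time, and suppose the outcome is still $B$ when $d$ switches.
The same options lie above $B_d$ under $\succ_d$ and $\succ'_d$.
Her assignment therefore remains $B_d$, since otherwise the switch or its reverse would be a profitable misreport.
Weak Maskin monotonicity then applies in both directions between the two profiles, so no other assignment changes.
Thus $\cop(\succ'_D)=B$, a contradiction.
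\qed

\appendix

\section{Omitted Proofs} \label{sec:omitted}

This appendix proves Lemma~\ref{lem:basic}, which is not new and is included for completeness.

For part (a), suppose that $d\neq\dx{x_t}$ is unmatched at $X_{t-1}$.
A contract of hers in $C_H(X_t)$ would lie in $R_H(X_{t-1})-R_H(X_t)$, which OSaA forbids.

For part (b), note that by the IRC, the choice of $h$ depends only on the offers made to $h$.
These offers thus form an observable process of their own.
By part (a) applied to it, $h$ can go from holding no contract of $d$ to holding one only when $d$ makes an offer to $h$.
At such a step, no other institution holds a contract of hers.
So at most one institution holds contracts of $d$ at any time, and it holds only one, because its choice is an allocation.

For part (c), we use the diamond argument of \citet{N42}.
Fix the profile.
The offers that can extend a run depend only on its current pool $P$.
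We show by downward induction on $|P|$ that all completions from $P$ end in the same pool.
This is clear if no offer is available at $P$.
Otherwise, take two completions, beginning with $x$ and $x'$.
If $x=x'$, apply the induction hypothesis to $P\cup\{x\}$.
If $x\neq x'$, they come from different agents, so by part (a) each remains available after the other.
Then $P\cup\{x\}$ and $P\cup\{x'\}$ both lead to $P\cup\{x,x'\}$, so their final pools, unique by the induction hypothesis, coincide.
Taking $P=\emptyset$ finishes the proof.
\qed

\end{document}
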